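\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\g{\gamma}
\def\dl{\delta}
\def\Dl{\Delta}
\def\al{\alpha}
\def\sg{\sigma}
\def\ka{\kappa}
\def\p{\partial}
\def\na{\nabla}
\def\ls{\lesssim}
\numberwithin{equation}{section}

\begin{document}
\title[Slowly growing Navier--Stokes flows]{Entire solutions of the stationary Navier--Stokes equations with arbitrarily slow power growth in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

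\subjclass[2020]{35Q30, 35B53, 76D05}
\keywords{Navier--Stokes equations, Liouville theorem, ancient solutions}

\begin{abstract}
We prove that for every $\dl>0$ and every sufficiently large $n$, the unforced stationary Navier--Stokes equations in $\bR^n$ have a smooth nonconstant solution of growth $O(|\bx|^\dl)$. The solution is mild and axially symmetric without swirl, and its vorticity tends to zero at infinity. Thus the Liouville theorem for sublinear ancient solutions, which holds for the heat equation and for three-dimensional flows with this symmetry, fails in high dimensions at every power rate. The case of bounded solutions remains open.
\end{abstract}
\maketitle

\section{Introduction}

A solution of a parabolic equation is strongly constrained by its growth at infinity. Ancient solutions of the heat equation with sublinear growth are constant \cite{SZ}, those with polynomial growth are polynomials in time \cite{LZ}, and Gaussian growth still forces analyticity in time \cite{DZ}. Part of this rigidity survives for the Navier--Stokes equations. Bounded mild solutions are analytic in time, both in the whole space \cite{DZ} and in the half space \cite{DP}.

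The main open question about such solutions is the Liouville property. Bounded ancient mild solutions arise as blow-up limits at possible singularities. Koch, Nadirashvili, Seregin, and \v Sver\'ak \cite{KNSS} conjectured that in $\bR^3$ they are constant; see \cite{SS} for the half space. To our knowledge, the question is open in every dimension $n\ge3$, even for stationary solutions. It was answered in \cite{KNSS} for planar flows and for axially symmetric flows without swirl in $\bR^3$. In both cases boundedness can be relaxed. Stationary planar flows of growth $O(|\bx|^\dl)$ are constant if $\dl$ is small \cite{FZ,BFZ}, and for ancient flows without swirl in $\bR^3$ every power $\dl<1$ is allowed \cite{PL}; see also \cite{LZZ}. It is therefore natural to ask whether the Navier--Stokes equations, like the heat equation, have no nonconstant entire solutions below linear growth.

In this paper we show that the answer is negative in high dimensions. For every $\dl>0$ and all large $n$, we construct a nonconstant smooth stationary solution in $\bR^n$ with
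\[
|v(\bx)|\le C(1+|\bx|)^\dl .
\]
It is axially symmetric without swirl, and it decays like $|\bx|^{-1}$ outside every cone around the axis. We know of no earlier nonconstant stationary solution of sublinear growth in any dimension. We do not reach the endpoint $\dl=0$, and the dimension is large and not explicit. So the conjecture of \cite{KNSS} itself is not disproved. What follows is that the Liouville property cannot hold with any power of room, or with any power rate, uniformly in the dimension.

The result may be compared with the rigidity known for stationary flows in high dimensions. For $n\ge4$, solutions in $\bR^n\setminus\{0\}$ vanish if they are smooth and $(-1)$-homogeneous \cite{Sv}, or more generally if $|v|\le C|\bx|^{-1}$ \cite{BGLWX}. See \cite{GLWX} for rigidity under a transverse bound, and \cite{WY} for the existence of regular solutions of the forced problem in arbitrarily high dimensions.

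The idea of the proof is as follows. Write $\bx=(X,z)\in\bR\times\bR^d$ and $\sg=|z|^2/(2d)$. On radial functions, $\Dl_z=\p_\sg+\frac2d\sg\p_\sg^2$, so $-\sg$ behaves like a time variable when $d$ is large. This passage from elliptic to parabolic equations appears in \cite[Section 6]{Pe} and \cite{Da}. For a flow which varies slowly in $X$, the pressure is negligible and the axial velocity formally solves the inviscid Burgers equation $u_\sg=uu_x$. That equation has the classical self-similar solutions
\begin{equation}\label{burg}
x+\sg U+U^m=0,\qquad m\ \text{odd},
\end{equation}
which grow only like $|x|^{1/m}$; see \cite{EF,CGM}. They are singular at the origin, but $U(x,\sg+1)$ is smooth for $\sg\ge0$.

There are two difficulties in turning this function into an exact solution. First, the terms of size $1/d$ are scale invariant, so they do not become smaller at infinity. We treat them exactly, by adjusting the similarity exponent on a slow manifold \cite{Fe}. Then, in the spirit of \cite{Gr}, we build an approximate solution whose error decays at a high rate. Second, the linearized vorticity equation loses a derivative. We remove the loss by a change of unknown of the kind used for the Prandtl equations in \cite{AWXY,MW}. After that, the maximum principle gives estimates which do not depend on the dimension.

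The main theorem is stated in Section 2 and is reduced there to the existence of an approximate solution, which is constructed in Section 3. Throughout the paper, $m\ge5$ is a fixed odd integer and
\[
d=n-1,\qquad \ve=2/d,\qquad H=\{(x,\sg):\ x\in\bR,\ \sg\ge0\}.
\]
The subscripts $x$ and $\sg$ denote partial derivatives. The words odd and even refer to the variable $x$. We write $f\ls g$ for $f\le Cg$, and the dependence of $C$ is indicated where it matters.

\section{The Navier--Stokes equations in high dimensions}

We consider
\begin{equation}\label{ns}
v\cdot\na v+\na P=\Dl v,\qquad \na\cdot v=0\qquad\text{in }\bR^n,
\end{equation}
and write $\bx=(X,z)$ and $v=(v_1,v')$ according to $\bR^n=\bR\times\bR^d$. We call $v$ axially symmetric without swirl if $v_1$ depends only on $(X,|z|)$ and $v'$ is $z$ times a scalar function of $(X,|z|)$. Our main result is the following.

\begin{theorem}\label{th1}
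Let $m\ge5$ be odd. For every sufficiently large $n$ there are a number $\dl=\dl_n>0$, with $\dl_n\to1/m$ as $n\to\infty$, and a smooth solution $(v,P)$ of \eqref{ns} with the following properties. The field $v$ is axially symmetric without swirl, its vorticity tends to zero at infinity, and
\begin{equation}\label{upper}
|v(\bx)|\le \frac{C(1+|X|+|z|)}{1+|X|^{1-\dl}+|z|^2}\quad\text{in }\bR^n .
\end{equation}
Moreover,
\begin{equation}\label{lower}
|v_1(X,0)|\ge C^{-1}|X|^\dl\quad\text{for }|X|\ge C,
\end{equation}
where $C$ depends on $m$ and $n$. In particular, $v$ is not constant and $|v(\bx)|\ls(1+|\bx|)^\dl$.
\end{theorem}

\begin{remark}
The solution is a mild ancient solution. That is, for every $t>0$,
\[
v=e^{t\Dl}v-\int_0^te^{\tau\Dl}\mathbb P\,\na\cdot(v\otimes v)\,d\tau .
\]
The integral converges, since the kernel of $e^{\tau\Dl}\mathbb P\na$ is $O((|\bx|+\sqrt\tau)^{-n-1})$ and $2\dl<1$. The difference of the two sides is divergence free, and it is curl free by Duhamel's formula for the vorticity. Being harmonic and sublinear, it is constant in $\bx$. Testing it with $R^{-n}\phi(\cdot/R)$, where $\phi\in C_0^\infty$, gives $O(R^{2\dl-1})$. Hence the constant is zero.
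\end{remark}

\begin{remark}
Suppose that $|\na v(0)|\le C_nR^{-\beta_n}$ for all stationary solutions with $|v|\le1$ in a ball $B_R$, $R\ge1$. This would be a quantitative form of the Liouville property. Apply it to $M^{-1}v(\bx_0+\cdot/M)$ in $B_{M\rho}$, where $v$ is given by Theorem \ref{th1}, $\na v(\bx_0)\ne0$, and $M=C\rho^{\dl_n}$. Letting $\rho\to\infty$, we get $\beta_n\le2\dl_n$. Since $m$ is arbitrary, $\limsup_{n\to\infty}\beta_n\le0$.
\end{remark}

\begin{remark}
In our construction $v_1$ is odd and $v'$ is even in $X$. So the theorem also holds in the half space $\{X>0\}$ with the perfect slip condition. We do not treat the Dirichlet condition.
\end{remark}

\subsection{Reformulation in a half plane}

Let $0<\mu\le1$ be a small parameter, and set
\[
x=\sqrt\mu\,X,\qquad \sg=\frac{|z|^2}{2d},\qquad
\La=1+\ve\sg\p_\sg,\qquad L=(1+\ve)\p_\sg+\ve\sg\p_\sg^2+\mu\p_x^2 .
\]
For smooth functions $F$ and $p$ on $H$, define
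\begin{equation}\label{ansatz}
u=\La F,\qquad a=-F_x,\qquad v=\big(\mu^{-1/2}u,\ az/d\big),\qquad P=p/\mu .
\end{equation}
Then $\na\cdot v=u_x+\La a=0$, and $v\cdot\na=u\p_x+\ve\sg a\p_\sg$ on functions of $(x,\sg)$. The momentum equation in \eqref{ns} becomes $R_1+p_x=0$ and $\mu R_2+p_\sg=0$, where
\[
R_1=uu_x+\ve\sg au_\sg-\La u_\sg-\mu u_{xx},\qquad
R_2=ua_x+\ve\sg aa_\sg+\tfrac\ve2a^2-La .
\]
Since $H$ is convex, such a function $p$ exists if and only if
\[
\cN(F):=\p_\sg R_1-\mu\p_xR_2=0 .
\]
Using $u_\sg-\mu a_x=LF$ and $u_x+\La a=0$, we find
\begin{equation}\label{vort}
\cN(F)=\cD_F(LF),\qquad
\cD_Fg:=(\La F)g_x+F_x\big((1-\ve)g-\ve\sg g_\sg\big)-Lg .
\end{equation}
These formulas make sense for all $\ve,\mu\ge0$. Given $\g>1$, we use the weight
\[
T=\sg+(1+x^2)^{1/(2\g)}\ge1 .
\]
The following proposition is proved in Section 3. It is essential that $C_0$ does not depend on $N$.

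\begin{proposition}\label{papp}
There is a constant $C_0$, depending only on $m$, with the following property. Let $N\ge1$ be an integer. Let $\mu>0$ be small depending on $m$ and $N$, and let $\ve>0$ be small depending on $m$, $N$, and $\mu$. Then there are $\g\in(1,4/3)$ and an odd function $\bar F\in C^7(H)$ such that
\begin{gather}
|\p_x^i\p_\sg^j\bar F|\le C_0T^{\g-1-i\g-j}\quad(i+j\le7),\qquad
-\frac{\La\bar F}{x}\ge\frac1{C_0T},\label{symb}\\
|\cN(\bar F)|\le\mu^{3/4}T^{-N-2}.\label{resid}
\end{gather}
Moreover, $\g\to m/(m-1)$ as $\ve\to0$.
\end{proposition}

\subsection{Proof of Theorem \ref{th1}}

We regard functions on $H$ as functions of $(X,y)\in\bR\times\bR^{d+2}$, by setting $x=\sqrt\mu X$ and $\sg=|y|^2/(2d)$. Then $L$ is the Laplacian of $\bR^{d+3}$. If $\na$ denotes the gradient in $\bR^{d+3}$, then
\begin{equation}\label{grad}
|\na g|^2=\mu g_x^2+\ve\sg g_\sg^2,\qquad \ve\sg\p_\sg=d^{-1}y\cdot\na_y .
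\end{equation}
We set $\theta=\mu^{3/4}$ and fix an exponent $q>d+3$. We begin with two linear estimates, in which the constants do not depend on $d$.

\begin{lemma}\label{lpois}
Suppose that $(2N+3)(\mu+\ve)\le1/4$. Let $\eta$ be continuous on $\bR^{d+3}$ with $|\eta|\le\theta T^{-N-1}$. Then $f=-\int_0^\infty e^{tL}\eta\,dt$ belongs to $W^{2,q}_{\rm loc}$, solves $Lf=\eta$, and satisfies
\begin{equation}\label{fest}
|f|\le 2N^{-1}\theta T^{-N},\qquad |\na f|\le2\theta T^{-N-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|T_x|\le1$ and $|T_{xx}|\le1$. Hence $LT\ge3/4$ and $|\na T|^2\le(\mu+\ve)T$. For $1\le M\le2N+2$ and $t\ge0$, it follows that
\begin{equation}\label{barrier}
L(T+t)^{-M}\le-\tfrac M2(T+t)^{-M-1}.
\end{equation}
So $(T+t/2)^{-M}$ is a bounded supersolution of the heat equation, and
\[
e^{tL}T^{-M}\le(T+t/2)^{-M}.
\]
Taking $M=N+1$ and integrating in $t$, we get the first bound in \eqref{fest}.

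Next we differentiate the Gaussian kernel in a fixed direction and apply the Cauchy--Schwarz inequality. With $M=2N+2$, this gives
\[
|\na e^{tL}\eta|\le(2t)^{-1/2}\big(e^{tL}\eta^2\big)^{1/2}\le\theta(2t)^{-1/2}(T+t/2)^{-N-1}.
\]
The integral of the right-hand side over $t>0$ is
\[
\theta T^{-N-1/2}\int_0^\infty\tau^{-1/2}(1+\tau)^{-N-1}\,d\tau\le2\theta T^{-N-1/2}.
\]
Finally, $Lf=\eta$ holds in distributions, so $f\in W^{2,q}_{\rm loc}$.
\end{proof}

By \eqref{grad} and \eqref{fest}, we also have
\begin{equation}\label{fest2}
|\ve\sg f_\sg|\le2\theta T^{-N},\qquad |\La f|\le4\theta T^{-N},\qquad |f_x|\le2\mu^{1/4}T^{-N}.
\end{equation}

\begin{lemma}\label{ldrift}
Let $\bar F$ and $f$ be as in Proposition \ref{papp} and Lemma \ref{lpois}, and let $F=\bar F+f$. Suppose that
\[
N\ge8(C_0+1),\qquad 2\mu^{1/4}\le1,\qquad 4\theta+\ve(C_0+1)\le1/8 .
\]
If $g$ is continuous and $|g|\le T^{-N-2}$, then $\cD_Fw=g$ has exactly one solution $w\in W^{2,q}_{\rm loc}(\bR^{d+3})$ with $w=O(T^{-N-1})$. It satisfies $|w|\le4N^{-1}T^{-N-1}$.
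\end{lemma}

\begin{proof}
By \eqref{grad}, $\cD_F$ is $-L$ plus a first order operator with continuous coefficients. We have $|F_x|\le(C_0+1)/T$. Since $T_x$ has the sign of $x$, \eqref{symb} gives $(\La\bar F)T_x\le0$. For $M=N$ and $M=N+1$, \eqref{barrier} and \eqref{fest2} therefore imply
\begin{align*}
T^{M+1}\cD_FT^{-M}&\ge M\big(\tfrac12-(\La F)T_x+\ve\sg F_x\big)-T|F_x|\\
&\ge M\big(\tfrac12-4\theta-\ve(C_0+1)\big)-(C_0+1)\ge N/4 .
\end{align*}
Thus $T^N\cD_FT^{-N}$, as an operator, has a positive zeroth order coefficient. Hence on every ball the comparison principle holds and the Dirichlet problem is solvable in $W^{2,q}$; see \cite[Theorems 9.1 and 9.15]{GT}. The solutions with zero boundary values are bounded by $4N^{-1}T^{-N-1}$. By interior estimates, a subsequence converges to a solution $w$ as the radius tends to infinity.

The difference of two solutions is $o(T^{-N})$ at infinity. By comparison it is bounded by $\tau T^{-N}$ for every $\tau>0$, so it vanishes.
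\end{proof}

Now we prove Theorem \ref{th1}. In Steps 1 and 2, implicit constants depend only on $m$.

\medskip
\noindent{\bf Step 1:} A change of unknown.

Say that $g$ has order $\al$ if $|\p_x^i\p_\sg^jg|\ls T^{\al-i\g-j}$ for the derivatives under consideration. If $g$ is odd and has order $\al$, then $g/x$ has order $\al-\g$, with one derivative less. For $|x|\ge(1+\sg)^\g$ this follows from the Leibniz rule. For $|x|\le(1+\sg)^\g$ it follows from $g/x=\int_0^1g_x(tx,\sg)\,dt$, because $T$ is comparable to $1+\sg$ on the segment.

Set
\[
\xi=L\bar F,\qquad \ka=\frac{(1-\ve)\xi-\ve\sg\xi_\sg}{\La\bar F}.
\]
The numerator of $\ka$ is odd and has order $\g-2$. Dividing the numerator and the denominator by $x$ and using \eqref{symb}, we see that $\ka$ is an even $C^2$ function of order $-1$. Consequently,
\begin{equation}\label{kappa}
|\ka|\ls T^{-1},\qquad|\na\ka|\ls T^{-3/2},\qquad |\ka_x|+|\xi_x|+|\cD_{\bar F}\ka|\ls T^{-2}.
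\end{equation}

Let $F=\bar F+f$ and $\eta=Lf$. By \eqref{vort},
\[
\cN(F)=\cN(\bar F)+\cD_F\eta+\xi_x\La f+\ka(\La\bar F)f_x .
\]
The last term is too large to be estimated by \eqref{fest}. However, the same term occurs in
\[
\cD_{\bar F}(\ka f)=\ka(\La\bar F)f_x-\ve\sg\ka\bar F_xf_\sg+f\cD_{\bar F}\ka-\ka\eta-2\na\ka\cdot\na f .
\]
Eliminating it, we obtain
\begin{equation}\label{good}
\cN(F)=\cD_F(\eta+\ka f)+\cN(\bar F)+E(\eta)-Q(\eta),
\end{equation}
where
\begin{align*}
E(\eta)&=(\xi_x-\cD_{\bar F}\ka)f+(\xi_x+\ka\bar F_x)\,\ve\sg f_\sg+\ka\eta+2\na\ka\cdot\na f,\\
Q(\eta)&=(\La f)(\ka f)_x+f_x\big((1-\ve)\ka f-\ve\sg(\ka f)_\sg\big).
\end{align*}
For $\eta$ and $f$ as in Lemma \ref{lpois}, the estimates \eqref{resid}, \eqref{fest}, \eqref{fest2}, and \eqref{kappa} give
\begin{equation}\label{rhs}
|\cN(\bar F)|+|E(\eta)|+|Q(\eta)|\ls\theta T^{-N-2}.
\end{equation}

\noindent{\bf Step 2:} A fixed point.

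Let $\mathcal B$ be the set of continuous functions $\eta$ on $\bR^{d+3}$ which are odd in $X$, radial in $y$, and satisfy $|\eta|\le\theta T^{-N-1}$. It is convex, and closed under locally uniform convergence. For $\eta\in\mathcal B$, define $f$ by Lemma \ref{lpois}. By Lemma \ref{ldrift} and \eqref{rhs}, we can solve
\[
\cD_{\bar F+f}\,w=-\cN(\bar F)-E(\eta)+Q(\eta).
\]
Set $\mathcal S\eta=w-\ka f$. By uniqueness, $w$ is odd in $X$ and radial in $y$. The two lemmas give
\[
|\mathcal S\eta|\le C_1N^{-1}\theta T^{-N-1},
\]
where $C_1$ depends only on $m$.

We now choose the parameters. First fix $N\ge\max\{C_1,8(C_0+1)\}$. Then fix $\mu$ small, and finally take $d$ large, so that Proposition \ref{papp} and both lemmas apply. With this choice, $\mathcal S$ maps $\mathcal B$ into itself.

By interior estimates, $\mathcal S(\mathcal B)$ is bounded in $W^{2,q}_{\rm loc}$, and hence relatively compact in $\mathcal B$. If $\eta_k\to\eta$ in $\mathcal B$, then $f_k\to f$ in $C^1_{\rm loc}$. Every limit point of $w_k$ then solves the equation for $w$ and is $O(T^{-N-1})$, so it equals $w$. Thus $\mathcal S$ is continuous. By the Schauder--Tychonoff theorem, it has a fixed point $\eta\in W^{2,q}_{\rm loc}$. For the corresponding $F=\bar F+f$, \eqref{good} shows that $\cN(F)=0$.

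\medskip
\noindent{\bf Step 3:} The velocity field.

From now on, constants may depend on $n$ and $\mu$. The equation $\cN(F)=0$ expresses $L(LF)$ as a polynomial in $y$, $F$, $\na F$, $LF$, and $\na LF$. By elliptic bootstrapping, $F\in C^\infty(\bR^{d+3})$. Since $F$ is radial in $y$, it is a smooth function of $(x,\sg)\in H$ by Whitney's theorem on even functions \cite{Wh}. Therefore \eqref{ansatz} defines a smooth solution of \eqref{ns}.

Put $\dl=1-1/\g$. Then $\dl\to1/m$ as $n\to\infty$, and $T$ is comparable to $1+|X|^{1-\dl}+|z|^2$. By \eqref{symb} and Step 1, $|\La\bar F|$ is comparable to $|x|/T$. Together with \eqref{fest2} and $|F_x|\ls1/T$, this proves \eqref{upper} and \eqref{lower}. The only nonzero components of the vorticity are
\[
\p_{z_i}v_1-\p_Xv'_i=\mu^{-1/2}d^{-1}z_i\,LF=O(T^{\g-3/2}).
\]
They tend to zero at infinity because $\g<4/3$. This proves Theorem \ref{th1}. \qed

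\section{Approximate solutions}

This section contains the proof of Proposition \ref{papp}. Here $\ve\ge0$ is a real parameter. When $\mu=0$, the expression $R_1$ reduces to the boundary layer operator
\[
\cP(F)=uu_x-\ve\sg F_xu_\sg-\La u_\sg,\qquad u=\La F .
\]
For $\ve=0$ this is the Burgers operator $FF_x-F_\sg$. We always write
\[
\dl=1-1/\g,\qquad\beta=1-\dl+\ve\dl .
\]
A function $g$ on $H\setminus\{0\}$ is called homogeneous of degree $\al$ if $g(t^\g x,t\sg)=t^\al g(x,\sg)$ for $t>0$. In that case,
\begin{equation}\label{euler}
\g xg_x+\sg g_\sg=\al g .
\end{equation}

\subsection{Self-similar solutions of the boundary layer equation}

We use the following form of Fenichel's theorem.

\begin{lemma}[\cite{Fe}; see also Theorems 1--3 of \cite{Jo}]\label{lfen}
Consider a smooth system $\dot\zeta=f(\zeta,w,\ve)$, $\ve\dot w=g(\zeta,w,\ve)$. Suppose that for $\zeta$ in a neighborhood of a compact box, $w_0(\zeta)$ is a smooth solution of $g(\zeta,w_0,0)=0$ at which all eigenvalues of $\p_wg$ have negative real parts. Then for every finite $K$ there is a $C^K$ function $w(\zeta,\ve)$, defined on the box for small $\ve\ge0$, with $w(\cdot,0)=w_0$. For $\ve>0$, its graph is locally invariant and contains all equilibria over the interior of the box which are close to the graph of $w_0$.
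\end{lemma}

\begin{lemma}\label{lprof}
Let $K\ge8$. For small $\ve\ge0$ there are a number $\g$ and even functions $A,B,\ell$ of $s\in[-1,1]$ with the following properties.
\begin{enumerate}
\item The number $\g$, and the functions $A$, $B/A$, $\ell/A$ as elements of $C^K([-1,1])$, depend continuously on $\ve$. For $\ve=0$,
\[
\g=\frac m{m-1},\qquad A=B=1-s^{m-1},\qquad \ell=-\frac{\dl A}{1-(1-\dl)A}.
\]
\item The formulas $x=r^\g s$ and $\sg=rA(s)$ define a $C^K$ diffeomorphism from $(0,\infty)\times[-1,1]$ onto $H\setminus\{0\}$, and $A(\pm1)=0$.
\item The function $\Psi=-xB/\sg$ is homogeneous of degree $\g-1$, and
\[
\cP(\Psi)=0,\qquad \La\Psi=-x/r,\qquad \sg r_\sg=-\ell r .
\]
For $\ve=0$, $\Psi$ is the function $U$ in \eqref{burg}.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for a solution of the form $\Psi=-xB/\sg$ with $u=\La\Psi=-xA/\sg$. Here $A$ and $B$ are functions of $\tau=\log(\sg|x|^{-1/\g})$. Put $\ell=\sg u_\sg/u$, and let a dot denote $d/d\tau=\sg\p_\sg$. From \eqref{euler} and $\ve\sg\Psi_\sg=u-\Psi$, we get
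\begin{equation}\label{ident}
\sg u_x=-A(\dl-\ell/\g),\qquad \ve\sg\Psi_x=A/\g-\beta B .
\end{equation}
Also $\sg\La u_\sg=u\,(\ell+\ve(\dot\ell+\ell^2-\ell))$. Hence the definition of $\ell$, the relation $u=\La\Psi$, and the equation $\cP(\Psi)=0$ become
\begin{equation}\label{ode}
\left\{
\begin{aligned}
\dot A&=A(1+\ell),\\
\ve\dot B&=A-(1-\ve)B,\\
\ve\dot\ell&=-\dl A-(1-\beta B)\ell+\ve\ell(1-\ell).
\end{aligned}
\right.
\end{equation}
This system has the equilibria $(0,0,0)$ and $(A_*,1-2\ve,-1)$, where $A_*=(1-\ve)(1-2\ve)$.

We append the equation $\dot\dl=0$ and apply Lemma \ref{lfen} with $\zeta=(A,\dl)$ in a small box around $[0,1]\times\{1/m\}$. For $\ve=0$, the last two equations in \eqref{ode} give $B=A$ and $\ell=-\dl A/(1-(1-\dl)A)$. The corresponding eigenvalues are $-1$ and $-(1-(1-\dl)A)$, and both are negative. We obtain an invariant graph $B=b(A)$, $\ell=l(A)$, of class $C^{K+3}$ in $(A,\dl,\ve)$. It contains both equilibria, so $b(0)=l(0)=0$ and $l(A_*)=-1$. On the graph,
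\[
\dot A=g(A):=A(1+l(A))=A(A_*-A)h(A),
\]
where $h=1/(1-(1-\dl)A)$ for $\ve=0$. Thus $h>0$ for small $\ve$.

Let $\la=-g'(A_*)=A_*h(A_*)$. For $\ve=0$ we have $\la=1/\dl$. By the implicit function theorem, we can therefore choose $\dl=\dl(\ve)$, with $\dl(0)=1/m$, so that
\begin{equation}\label{tune}
(1-\dl)\la=m-1 .
\end{equation}
This choice makes the solution regular across $x=0$. Indeed, define
\[
Y(A)=\Big(1-\frac A{A_*}\Big)\exp\int_0^A\Big(\frac{\la\,l(t)}{g(t)}+\frac1{A_*-t}\Big)\,dt .
\]
The singularities of the integrand at $t=0$ and $t=A_*$ are removable, and the integrand vanishes for $\ve=0$. Hence $Y$ is $C^K$ close to $1-A$, and it is a diffeomorphism of $[0,A_*]$ onto $[0,1]$. Set
\[
A(s)=Y^{-1}(s^{m-1}),\qquad B=b(A),\qquad \ell=l(A).
\]
Since $m-1$ is even, (1) holds.

For $\ve=0$ we have $A-\g sA'=1+(m-1)s^{m-1}>0$, and this positivity persists for small $\ve$. So the Jacobian in (2) does not vanish, and $x/\sg^\g=s/A^\g$ increases from $-\infty$ to $\infty$ on $(-1,1)$. This proves (2).

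Finally, $Y'/Y=\la l/g$ and \eqref{tune} give $d\log|s|/dA=\g l/g$. Since $\tau=\log A-\g^{-1}\log|s|$, we obtain
\[
\frac{d\tau}{dA}=\frac1A-\frac lg=\frac1g .
\]
Thus \eqref{ode} holds where $x\ne0$ and $\sg>0$, and (3) follows by continuity. For $\ve=0$, the function $\Psi=-r^{\g-1}s$ satisfies \eqref{burg}.
\end{proof}

\subsection{The linearized equation}

Let $E^\al_k$ be the space of functions $r^\al\psi(s)$ with $\psi\in C^k([-1,1])$ even. We identify such a function with its angular part $\psi$, and we do the same for its multiples by a fixed power of $x$. Norms, and convergence as $\ve\to0$, always refer to the angular parts. By Lemma \ref{lprof},
\begin{equation}\label{dsig}
\p_\sg(r^\al\psi)=r^{\al-1}\frac\ell A\,(\g s\psi'-\al\psi),
\end{equation}
and $\ell/A$ is negative and bounded away from zero.

Let $\cP'$ be the linearization of $\cP$ at $\Psi$. With $u=\La\Psi$ and $h=\La f$,
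\[
\cP'f=(uh)_x-\ve\sg(\Psi_xh_\sg+u_\sg f_x)-\La h_\sg .
\]
Suppose that $f$ is homogeneous of degree $\al$. Since $u=-x/r$ and $\sg u_\sg=\ell u$, we can remove the $x$-derivatives by means of \eqref{euler} and \eqref{ident}. The result is
\begin{equation}\label{lin}
\cP'f=-(\ve\sg\p_\sg+\varrho)h_\sg-c_1h+c_2f,
\end{equation}
where
\[
\varrho=1-\beta B,\qquad c_1=\frac{\dl+\al/\g}r,\qquad c_2=\frac{(1+\ve\al)\ell}{\g r}.
\]
Note that $\varrho\ge\dl/2$ for small $\ve$.

\begin{lemma}\label{llin}
Let $j\in\{1,3\}$ and $3\le k\le K-2$. Let $e_\ve\to e_0$ as $\ve\to0$, where
\[
m-(m-1)e_0<j,
\]
and put $\al=\g-1-e_\ve$. Suppose that $g_\ve\in x^jE_k^{\al-1-j\g}$ and $g_\ve\to g_0$ in $C^k$. Then for small $\ve\ge0$ there is $f_\ve\in x^jE_k^{\al-j\g}$ with $\cP'f_\ve=g_\ve$. The solution $f_0$ is unique, and $f_\ve\to f_0$ in $C^{k-1}$.
\end{lemma}

\begin{proof}
First let $\ve=0$. By \eqref{dsig} and \eqref{lin},
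\begin{equation}\label{lin0}
\cP'(r^\al s^j\psi)=\frac{r^{\al-1}s^j}{m-1}\big(s\psi'+(j-\nu(s))\psi\big),\qquad
\nu=(m-1)\Big(\al+\dl-\frac\ell\g\Big).
\end{equation}
The function $\nu$ is smooth and even, and $\nu(0)=m-(m-1)e_0$. A smooth even integrating factor reduces the equation to $s\psi'+c\psi=\phi$, where $c=j-\nu(0)>0$. Its only continuous solution is
\begin{equation}\label{hardy}
\psi(s)=\int_0^1t^{c-1}\phi(ts)\,dt .
\end{equation}
This operator is bounded on $C^k$, and it depends continuously on $c>0$ in the operator norm. This settles the case $\ve=0$.

Now let $\ve>0$. All operators in \eqref{lin} commute with multiplication by $x^j$, so we drop this factor. Put $\omega=j\g-\al>0$. We need two families of operators.

The first is $Ig=\int_\sg^\infty g\,d\sg'$, which maps $E_k^{-\omega-1}$ to $E_k^{-\omega}$. By \eqref{dsig}, it is a multiplication followed by \eqref{hardy} with $c=\omega/\g$. Hence it converges in the operator norm as $\ve\to0$.

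The second consists of $M=(\ve\sg\p_\sg+\varrho)^{-1}$ and $\La^{-1}$. On angular parts, both are inverses of operators of the form $\ve V+c(s)$, where $V=\g\ell s\,\p_s$ and $c\ge\dl/4$. The field $V$ vanishes at $s=\pm1$, so its flow $\Phi_t$ preserves $[-1,1]$, and
\[
(\ve V+c)^{-1}\phi=\int_0^\infty\exp\Big(-\int_0^tc\circ\Phi_{-\ve t'}\,dt'\Big)\,\phi\circ\Phi_{-\ve t}\,dt .
\]
The $C^k$ norm of the integrand is at most $C(1+t)^ke^{(C\ve-\dl/4)t}\|\phi\|_{C^k}$. Thus $M$ and $\La^{-1}$ are bounded on $C^k$ uniformly for small $\ve$.

By \eqref{lin}, it suffices to find $h\in E_k^{-\omega}$ such that
\begin{equation}\label{inteq}
h-\cK_\ve h=IMg_\ve,\qquad \cK_\ve:=IM(c_1-c_2\La^{-1}),
\end{equation}
and to set $f_\ve=\La^{-1}h$. We have
\[
M=\varrho^{-1}-\ve\varrho^{-1}\sg\p_\sg M,\qquad \La^{-1}=1-\ve\sg\p_\sg\La^{-1}.
\]
The operator $I$ absorbs the derivative in these formulas, because
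\[
I(c\,\sg\p_\sg\phi)=-c\sg\phi-I\big(\phi\,\p_\sg(c\sg)\big)
\]
whenever $c$ and $\phi$ are homogeneous and $c\sg\phi$ has degree $-\omega$. It follows that, in the operator norm on $C^k$,
\[
IM=I\varrho^{-1}+O(\ve),\qquad \cK_\ve=I\varrho^{-1}(c_1-c_2)+O(\ve).
\]
In particular, $\cK_\ve\to\cK_0$ in norm.

For $\ve=0$, the equation $h-\cK_0h=\phi$ is equivalent to $\cP'(h-\phi)=(c_1-c_2)\phi$, with the factor $x^j$ restored. So $1-\cK_0$ is invertible by the first part of the proof. Hence \eqref{inteq} has a solution $h_\ve$ for small $\ve$, and $h_\ve\to f_0$ in $C^k$. Finally, $f_\ve-h_\ve=-\ve\La^{-1}\sg\p_\sg h_\ve\to0$ in $C^{k-1}$.
\end{proof}

Translation in $\sg$ is a symmetry of $\cP$ only when $\ve=0$. The next lemma shows that the corresponding linear mode persists, with a slightly different homogeneity.

\begin{lemma}\label{lmode}
For small $\ve\ge0$ there are a number $e=e_\ve$ and a function $G_\ve\in xE^{-1-e}_{K-6}$ such that $\cP'G_\ve=0$. As $\ve\to0$, we have $e_\ve\to e_0=1$ and $G_\ve\to G_0=U_\sg$ in $C^{K-6}$.
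\end{lemma}

\begin{proof}
Write $\cP'(xr^{-1-e})=xr^{-2-e}\psi(s;e,\ve)$. The function $\psi$ is even in $s$, and it depends continuously on $(e,\ve)$ in $C^{K-3}$. By \eqref{lin0}, $\psi(0;e,0)=e-1$. The intermediate value theorem gives $e_\ve\to1$ with $\psi(0;e_\ve,\ve)=0$.

For this exponent, $\psi/s^2$ converges in $C^{K-5}$. Lemma \ref{llin} with $j=3$ then gives $f_\ve$ with $\cP'f_\ve=\cP'(xr^{-1-e})$. We set $G_\ve=xr^{-1-e}-f_\ve$.

For $\ve=0$, the function $U_\sg=-xr^{-2}\ell/A$ lies in the kernel of $\cP'$, and $-\ell/A=1+O(s^2)$. By the uniqueness in Lemma \ref{llin}, $G_0=U_\sg$.
\end{proof}

\subsection{Proof of Proposition \ref{papp}}

Given $N$, we put $J=2N+24$ and apply the preceding lemmas with $K=6J+30$. Constants denoted by $C_J$ depend only on $m$ and $J$. They are uniform for $0\le\mu\le1$ and small $\ve\ge0$.

\medskip
\noindent{\bf Step 1:} An expansion at infinity.

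The expression $\cN(F)$ is a sum of linear and quadratic differential operators of order at most four. Its coefficients are polynomials in $\ve$, $\mu$, and $\sg$, of degree at most two in $\sg$. It maps odd functions to odd functions, and it equals $\p_\sg\cP(F)$ for $\mu=0$. If we assign to $x,\sg,F,\mu$ the degrees $\g,\,1,\,\g-1,\,2\g-1$, then by \eqref{vort} every term of $\cN(F)$ has degree $\g-3$.

Let $e$ be as in Lemma \ref{lmode}, and put $e_{ij}=ie+j(2\g-1)$. We seek a formal solution $\sum t^i\mu^jF_{ij}$ of $\cN(F)=0$, in which $t$ is an auxiliary parameter and $F_{ij}$ is odd and homogeneous of degree $\g-1-e_{ij}$. We take $F_{00}=\Psi$ and $F_{10}=G_\ve$. For every other pair $(i,j)$, the coefficient of $t^i\mu^j$ in $\cN(F)$ has the form
\[
\p_\sg\cP'F_{ij}+g_{ij}.
\]
Here $g_{ij}$ is odd, homogeneous of degree $\g-3-e_{ij}$, and determined by the $F_{i'j'}$ with $i'+j'<i+j$. The coefficient vanishes if $\cP'F_{ij}=Ig_{ij}$, where $I=\int_\sg^\infty$ as before.

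For these pairs, the value of $e_{ij}$ at $\ve=0$ is larger than $1$, because $2\g-1>1$. So Lemma \ref{llin} applies with the factor $x^1$. Each step of the induction on $i+j$ costs at most six derivatives. We thus obtain all $F_{ij}$ with $i+j\le J$, and their angular parts converge in $C^{10}$ as $\ve\to0$.

For $\ve=0$, the function $U(x,\sg+t)$ solves $\cP=0$ for every $t\ge0$. Expanding in $t$ and using the uniqueness in Lemma \ref{llin}, we get
\begin{equation}\label{taylor}
F_{i0}=\p_\sg^iU/i!\qquad\text{for }\ve=0 .
\end{equation}

Set $S=\sum_{i+j\le J}\mu^jF_{ij}$. Then $\cN(S)$ is a finite sum of homogeneous terms of degrees $\g-3-e_{ij}$ with $i+j>J$. We have $e_{ij}\ge(i+j)/2$. Also $r$ is comparable to $T$ on $\{T\ge2\}$, with constants depending only on $m$. Therefore
\begin{equation}\label{NS}
|\cN(S)|\le C_JT^{-J/2}\qquad\text{on }\{T\ge2\}.
\end{equation}

\noindent{\bf Step 2:} Removal of the singularity at the origin.

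Fix a smooth even function $\chi$ on $H$ which vanishes near the origin and equals $1$ outside a compact set. Define
\[
Z=U(x,\sg+1)-\chi\sum_{i=0}^J\frac{\p_\sg^iU(x,\sg)}{i!},\qquad \bar F=\chi S+Z .
\]
The function $Z$ is smooth, odd, and independent of $\ve$ and $\mu$. By \eqref{taylor},
\begin{equation}\label{conv}
\bar F\to U(x,\sg+1)\quad\text{in }C^8_{\rm loc}(H)\quad\text{as }(\ve,\mu)\to(0,0),
\end{equation}
with equality at $(\ve,\mu)=(0,0)$.

By Taylor's formula and the homogeneity of $U$, the derivatives of $Z$ of order at most eight are bounded by
\begin{equation}\label{Zest}
C_J\big(1+\sg+|x|^{1-1/m}\big)^{-J}\le C_JT^{-J/2}.
\end{equation}
Where $\chi=1$, each term of $\cN(\bar F)-\cN(S)$ is a derivative of $Z$ multiplied by a factor of size at most $C_JT^3$. Together with \eqref{NS}, this gives
\begin{equation}\label{crude}
|\cN(\bar F)|\le C_JT^{3-J/2}\le C_JT^{-N-3}\qquad\text{on }H.
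\end{equation}

\noindent{\bf Step 3:} Proof of \eqref{symb}.

By homogeneity and Lemma \ref{lprof}, there is a constant $C_0$, depending only on $m$, with two properties. The function $U(x,\sg+1)$ satisfies \eqref{symb} on $H$ for $\ve=0$, with constant $C_0/2$. The function $\Psi$ satisfies \eqref{symb} on $\{T\ge2\}$ for all small $\ve$, again with constant $C_0/2$.

By Step 1 and \eqref{Zest}, for large $T$ we have
\[
|\p_x^i\p_\sg^j(\bar F-\Psi)|\le C_JT^{\g-3/2-i\g-j}\quad(i+j\le7),\qquad
\Big|\frac{\La(\bar F-\Psi)}x\Big|\le C_JT^{-3/2}.
\]
Hence \eqref{symb} holds on $\{T\ge T_J\}$ for some $T_J$ which is independent of $\ve$ and $\mu$. The remaining points lie in a fixed compact set. There \eqref{symb} follows from \eqref{conv}, once $\ve$ and $\mu$ are small depending on $m$ and $J$.

\medskip
\noindent{\bf Step 4:} Proof of \eqref{resid}.

Let $\ve=0$ and fix a point of $H$. Then $T^{N+3}\cN(\bar F)$ is a polynomial in $\mu$ of degree at most $2J+2$. It is bounded by $C_J$ on $[0,1]$ by \eqref{crude}. It vanishes at $\mu=0$, because $U(x,\sg+1)$ solves the Burgers equation. Since all norms on polynomials of a given degree are equivalent, we get
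\begin{equation}\label{eps0}
T^{N+2}|\cN(\bar F)|\le C_J\mu\qquad\text{for }\ve=0 .
\end{equation}

Fix $\mu>0$ so small that $C_J\mu\le\frac12\mu^{3/4}$. By \eqref{crude}, the estimate \eqref{resid} holds for all small $\ve$ outside a compact set which depends only on $m$, $J$, and $\mu$. On this set, $T^{N+2}\cN(\bar F)$ converges uniformly as $\ve\to0$ to its value at $\ve=0$. So \eqref{eps0} gives \eqref{resid} there as well, for small $\ve$. This completes the proof of Proposition \ref{papp}. \qed

\end{document}
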